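\documentclass[10pt]{article}

\usepackage{amssymb,amsthm,amsmath,hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]

\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}

\allowdisplaybreaks

\begin{document}

\title{A short proof of global well-posedness for the 2-D incompressible
non-resistive MHD system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of T. Zhang's theorem \cite{Zhang14} on global strong
solutions of the 2D incompressible, viscous, non-resistive MHD system near a
uniform magnetic field. Only one second derivative of the magnetic perturbation
$b$ escapes the dissipation. We measure it with the weight $(1+b_1)^{-6}$, which
cancels the dangerous cubic term exactly. The rest of the energy estimate follows
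from standard product inequalities. At low frequencies, a quadratic form replaces
the explicit solution operator. We also observe that the low frequency hypothesis
of \cite{Zhang14} holds for all $L^2$ data, so the same proof gives the $H^2$
theorem of Ding, Pan and Zhu \cite{DPZ}.

\textbf{Keywords}: non-resistive MHD system; global existence; weighted energy.

\textbf{AMS Subject Classification}: 35Q35, 76W05.
\end{abstract}

\section{Introduction.}

We study the two-dimensional incompressible magnetohydrodynamic (MHD) system with
viscosity but no resistivity,
\begin{equation}\label{MHD}
\left\{
\begin{array}{l}
\p_t\phi+v\cdot\nabla\phi=0,\qquad (t,x)\in\R^+\times\R^2,\\
\p_tv+v\cdot\nabla v-\Delta v+\nabla p=-\dv(\nabla\phi\otimes\nabla\phi),\\
\dv v=0,\\
(\phi,v)|_{t=0}=(x_2+\psi_0,v_0),
\end{array}
\right.
\end{equation}
for small $(\nabla\psi_0,v_0)$. The unknowns are the magnetic potential $\phi$,
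the velocity $v$ and the pressure $p$.

Put $\phi=x_2+\psi$ and $b=(\p_2\psi,-\p_1\psi)$, so that the magnetic field is
$B=e_1+b$. Let $\mathbb P$ be the Leray projector. Because
$\nabla\phi\otimes\nabla\phi=|B|^2I-B\otimes B$, the pair $U=(v,b)$ solves
\begin{equation}\label{sys}
\left\{
\begin{array}{ll}
\p_tv-\Delta v-\p_1b=N^v,&\quad N^v=\mathbb P(b\cdot\nabla b-v\cdot\nabla v),\\
\p_tb-\p_1v=N^b,&\quad N^b=b\cdot\nabla v-v\cdot\nabla b,\\
\dv v=\dv b=0,&\quad U|_{t=0}=U_0=(v_0,b_0).
\end{array}
\right.
\end{equation}
Conversely, a solution of \eqref{sys} gives a solution of \eqref{MHD} through the
formulas
\begin{equation}\label{recover}
\begin{split}
\psi(t)&=\psi_0+\int_0^t(v_1b_2-v_2b_1-v_2)\,ds,\\
\nabla p&=(I-\mathbb P)(b\cdot\nabla b-v\cdot\nabla v)-\nabla(2b_1+|b|^2),
\end{split}
\end{equation}
which \eqref{MHD} forces. Indeed, $(\p_2,-\p_1)$ maps the integrand to
$\p_1v+N^b=\p_tb$.

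With both viscosity and resistivity, the 2D system is globally well posed for
large data \cite{ST}. With neither, Bardos, Sulem and Sulem \cite{BSS} constructed
global solutions near a uniform field. For \eqref{MHD}, the first global result
near a uniform field is due to Lin, Xu and Zhang \cite{LXZ}, who used Lagrangian
coordinates and anisotropic Littlewood--Paley theory. Other approaches were found
by Ren, Wu, Xiang and Zhang \cite{RWXZ} and by Hu and Lin \cite{HL}. T. Zhang
\cite{Zhang14} gave an elementary proof for small $H^2$ data satisfying a low
frequency condition; see \cite{Zhang16} for strong background fields. Ding, Pan
and Zhu \cite{DPZ} later dispensed with that condition by means of an interaction
functional for the Els\"asser variables. Their method has since been carried over
to related systems \cite{Zhu,WYZZ}. The proofs in \cite{Zhang14} and \cite{DPZ} are
the simplest that we know, and the purpose of this note is to give one that is
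simpler than both.

We use the norms of \cite{Zhang14}. For the data they are
\[
A_{1,0}=\|\nabla\psi_0\|_{H^2}+\|v_0\|_{H^2},
\]
\[
A_{2,0}=\|e^{-t|\xi|^2}\widehat{\nabla\psi_0}\|_{L^2(0,\infty;L^1_\xi)}
+\|e^{-t|\xi|^2}\widehat{v_0}\|_{L^2(0,\infty;L^1_\xi)}.
\]
For the solution, $A_T=A_{1,T}+A_{2,T}$, where
\begin{align*}
A_{1,T}&=\|v\|_{L^\infty_T(H^2)}+\|\nabla\psi\|_{L^\infty_T(H^2)}
+\|\nabla v\|_{L^2_T(H^2)}+\|\p_1\nabla\psi\|_{L^2_T(H^1)},\\
A_{2,T}&=\|\widehat v\|_{L^2_T(L^1_\xi)}+\|\widehat{\p_1\psi}\|_{L^2_T(L^1_\xi)}.
\end{align*}
In these norms $\nabla\psi$ may be replaced by $b$, and $\p_1\psi$ by $b_2$.

\begin{thm}\label{main}
There are absolute constants $c_0,C>0$ with the following property. If
$\nabla\psi_0,v_0\in H^2(\R^2)$, $\dv v_0=0$ and $A_{1,0}\le c_0$, then \eqref{MHD}
has a global solution with
\[
\nabla\psi,\ v\in C([0,\infty);H^2),\qquad \nabla p\in C([0,\infty);H^1),
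\]
and
\begin{equation}\label{bound}
A_T+\|\nabla p\|_{L^\infty_T(H^1)}\le CA_{1,0}\qquad\text{for all }T>0.
\end{equation}
The triple $(\psi,v,\nabla p)$ is unique among solutions that have these
continuity properties and satisfy $\nabla v\in L^2_T(H^2)$ for all $T>0$.
\end{thm}

\begin{rem}
Theorem 1.1 of \cite{Zhang14} is this statement with $A_{1,0}+A_{2,0}$ in place of
$A_{1,0}$, both in the hypothesis and in \eqref{bound}. It is therefore contained
in Theorem \ref{main}. So is Theorem 1.1 of \cite{DPZ}, which assumes only that
$A_{1,0}$ is small and does not estimate $A_{2,T}$. In fact
$A_{2,0}\le CA_{1,0}$ for all data, by Lemma \ref{hilbert}. Thus the low frequency
condition of \cite{Zhang14} is no restriction, and what is new here is the proof.
\end{rem}

\begin{rem}
The dissipation controls every second derivative of $b$ except $w=\p_2^2b_1$. The
energy estimate for $w$ contains the term
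\[
3\int\p_1v_1\,w^2\,dx,
\]
in which only one factor is known to be square integrable in time. In
\cite{Zhang14} and \cite{DPZ} this term is treated by substituting the magnetic
equation twice, integrating by parts in time twice, and estimating the resulting
terms of degree three to five. We use instead that $\rho=1+b_1$ and $w$ are
stretched by the flow at the rates $\p_1v_1$ and $3\p_1v_1$. The term above
therefore does not occur in the evolution of $\int\rho^{-6}w^2dx$. The two
substitutions just mentioned produce the first two corrections in the expansion
$\rho^{-6}=1-6b_1+21b_1^2-\cdots$, and the weight sums the whole series.

As a result, the auxiliary space-time estimates of
\cite[Lemmas 2.1, 2.4--2.6]{Zhang14} are replaced by the single identity
\eqref{key}, and the pressure never enters the energy estimate. In Section
\ref{S3} we compute no eigenvalues, and $v$ and $b$ are estimated together. The
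interaction functionals of \cite{DPZ} are not needed.
\end{rem}

\begin{rem}
Several ingredients are borrowed. From \cite{Zhang14} we take the norm $A_{2,T}$,
the frequency region $|\xi|^2<|\xi_1|$, and the use of a $t^{-3/4}$ bound together
with fractional integration. The idea of trading $\p_1v_1$ for a material
derivative, which underlies our weight, is also found there. The cross term that
gives the dissipation of $\p_1b$ is standard in this problem
\cite{LXZ,Zhang14,DPZ}. It and the quadratic form in Section \ref{S3} are of the
type used by Shizuta and Kawashima \cite{SK}. A density weight is used to cancel a
top order term for compressible MHD in \cite{LLWX}. Lemma \ref{hilbert} is a form
of Hilbert's inequality, and is the Fourier version of the known planar estimate
$\|e^{t\Delta}f\|_{L^2(0,\infty;L^\infty)}\le C\|f\|_{L^2}$
(see \cite[Chapter 2]{BCD}).
\end{rem}

\textbf{Notation.} The letter $C$ stands for absolute constants, and $O(a)$ for a
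quantity of modulus at most $Ca$. We write $(f|g)$ and $(f|g)_{H^k}$ for the inner
products of $L^2$ and $H^k$, and $L^q_T(X)$ for $L^q(0,T;X)$. We set $N=(N^v,N^b)$
and $D_t=\p_t+v\cdot\nabla$. A prime means $\p_2$.

\section{A priori estimates for $A_{1,T}$}\label{S2}

In this section and the next, $U=(v,b)$ is a solution of \eqref{sys} with
\begin{equation}\label{class}
U\in C([0,T];H^2),\qquad \nabla v\in L^2_T(H^2).
\end{equation}
Set
\[
E(t)=\|v\|_{H^2}+\|b\|_{H^2},\qquad
G(t)=\|\nabla v\|_{H^2}+\|\p_1b\|_{H^1}+\|\widehat v\|_{L^1}+\|\widehat{b_2}\|_{L^1}.
\]
Then $\sup_{[0,T]}E\le A_T$ and $\|G\|_{L^2(0,T)}\le A_T$, so any error of size
$O(EG^2)$ contributes $O(A_T^3)$ after integration in time. For $y\in\{v,b\}$ we
have $\nabla y_2=(\p_1y_2,-\p_1y_1)$, and hence
\begin{equation}\label{good}
\|\p_1y\|_{H^1}+\|\nabla y_2\|_{H^1}+\|y_2\|_{L^\infty}\le CG.
\end{equation}
The embeddings $H^1\subset L^4$ and $H^2\subset L^\infty$ give
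\begin{equation}\label{prod}
\|fg\|_{H^1}\le C(\|f\|_{L^\infty}+\|\nabla f\|_{L^4})\|g\|_{H^1}
\le C\|f\|_{H^2}\|g\|_{H^1}.
\end{equation}
Differentiating the equation for $b$, we get
\begin{equation}\label{dab}
D_t\p^\alpha b=\p_1\p^\alpha v+R_\alpha,\qquad
R_\alpha=\p^\alpha N^b+v\cdot\nabla\p^\alpha b .
\end{equation}

\begin{lem}\label{nonlin}
We have $\|N\|_{H^1}\le CE\min(E,G)$, and
$\|R_\alpha\|_{L^2}\le CE\|\nabla v\|_{H^2}$ for $|\alpha|\le2$.
\end{lem}

\begin{proof}
Apart from the projector, $N$ consists of terms
$y\cdot\nabla z=y_1\p_1z+y_2\p_2z$ with $y,z\in\{v,b\}$. By \eqref{prod}, such a
term has $H^1$ norm at most $CE^2$, and also at most
\[
C\|y_1\|_{H^2}\|\p_1z\|_{H^1}
+C(\|y_2\|_{L^\infty}+\|\nabla y_2\|_{L^4})\|\p_2z\|_{H^1},
\]
which is $O(EG)$ by \eqref{good}. Next, $R_\alpha$ is a sum of products of
components of $\p^\beta b$ and $\p^\gamma\nabla v$ with $|\beta|+|\gamma|\le2$.
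We estimate these in $L^\infty\times L^2$, $L^4\times L^4$ or $L^2\times L^\infty$
according as $|\beta|=0,1$ or $2$.
\end{proof}

The regularity \eqref{class} suffices for all the computations below. Lemma
\ref{nonlin} gives $\p_tU\in L^2_T(H^1)$, which justifies the energy identities
for $v$ and for the cross term $(v|\p_1b)_{H^1}$. For $b$ we use the method of
characteristics in the following form (see \cite{DL}). A divergence free field
$v\in L^1_T(W^{1,\infty})$ has a measure preserving flow $X$. If
$f\in L^\infty_T(L^2)$ and $D_tf\in L^1_T(L^2)$, then $f\in C([0,T];L^2)$ and
\begin{equation}\label{char}
f(t,X(t,x))=f(0,x)+\int_0^t(D_tf)(s,X(s,x))\,ds\quad\text{for a.e. }x.
\end{equation}
By \eqref{dab}, this applies to $f=\p^\alpha b$ for $|\alpha|\le2$. So $D_t$ obeys
the product and chain rules on these functions, and
$\frac d{dt}\int=\int D_t$ for the densities used below.

Fix $\varepsilon_0\in(0,1]$ so small that $E\le\varepsilon_0$ implies
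$\|b\|_{L^\infty}\le\frac12$. The next lemma is the main point of the proof.

\begin{lem}\label{weight}
Suppose that $A_T\le\varepsilon_0$, and let $\rho=1+b_1$ and $w=b_1''$. Then
\[
\frac12\frac d{dt}\int\rho^{-6}w^2\,dx=(\p_1v_1''|w)+O(EG^2).
\]
\end{lem}

\begin{proof}
The equation for $b_1$ reads
\begin{equation}\label{rho}
D_t\rho=\rho\,\p_1v_1+b_2v_1'.
\end{equation}
Apply $\p_2^2$. Since $v_2'=-\p_1v_1$ and $\p_1b_1=-b_2'$, the two sides become
\begin{align*}
(D_t\rho)''&=D_tw-2w\p_1v_1-b_1'\p_1v_1'-b_2'v_1''-2b_2''v_1',\\
(\rho\,\p_1v_1+b_2v_1')''&=w\p_1v_1+2b_1'\p_1v_1'+\rho\,\p_1v_1''
+b_2v_1'''+2b_2'v_1''+b_2''v_1'.
\end{align*}
Using $\p_1b_1=-b_2'$ once more, we arrive at
\begin{equation}\label{w}
D_tw=3w\,\p_1v_1+\p_1F+K,
\end{equation}
where
\[
F=\rho v_1''+3b_1'v_1',\qquad K=b_2v_1'''+4b_2'v_1''+6b_2''v_1'.
\]
When \eqref{rho} and \eqref{w} are inserted in
$\rho^{-6}wD_tw-3\rho^{-7}w^2D_t\rho$, the terms containing $w^2\p_1v_1$ cancel.
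What remains is
\begin{equation}\label{key}
\tfrac12D_t(\rho^{-6}w^2)=w\,\p_1v_1''+w\,\p_1\Phi+wH,
\end{equation}
with
\begin{align*}
\Phi&=\rho^{-6}F-v_1''=(\rho^{-5}-1)v_1''+3\rho^{-6}b_1'v_1',\\
H&=\rho^{-6}K-3\rho^{-7}b_2v_1'w-6\rho^{-7}b_2'F.
\end{align*}
Recall that $\frac12\le\rho\le\frac32$ and $\|\nabla\rho\|_{L^4}\le CE\le C$. Thus
\eqref{prod} gives $\|F\|_{H^1}\le CG$ and $\|\Phi\|_{H^1}\le CEG$. By
\eqref{good}, each of the norms
\[
\|b_2\|_{L^\infty},\quad\|b_2'\|_{L^4},\quad\|b_2''\|_{L^2},\quad
\|v_1'\|_{L^\infty},\quad\|v_1''\|_{L^4},\quad\|v_1'''\|_{L^2}
\]
is $O(G)$. As $\|w\|_{L^2}\le E\le1$, it follows that $\|H\|_{L^2}\le CG^2$ and
$(w|H)=O(EG^2)$. Finally, $(\p_2f|\p_1g)=(\p_1f|\p_2g)$ for $f,g\in H^1$, so
\[
(w|\p_1\Phi)=(\p_1b_1'|\p_2\Phi)=O(EG^2).
\]
Integrating \eqref{key} over $\R^2$ proves the lemma.
\end{proof}

\begin{lem}\label{A1}
If $A_T\le\varepsilon_0$, then $A_{1,T}^2\le CA_{1,0}^2+CA_T^3$.
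\end{lem}

\begin{proof}
Since $(N|U)=0$, we have $\frac12\frac d{dt}\|U\|_{L^2}^2+\|\nabla v\|_{L^2}^2=0$.
Now let $|\alpha|=2$. Integrating by parts once in each term on the right and
using $\|N\|_{H^1}\le CEG$, we obtain from the equation for $v$
\begin{equation}\label{ev}
\frac12\frac d{dt}\|\p^\alpha v\|_{L^2}^2+\|\nabla\p^\alpha v\|_{L^2}^2
=-(\p_1\p^\alpha v|\p^\alpha b)+O(EG^2).
\end{equation}
Each of the five derivatives $\p^\alpha b_i$ other than $w$ is $O(G)$ in $L^2$, by
\eqref{good}. For these, \eqref{dab} and Lemma \ref{nonlin} give
\begin{equation}\label{eb}
\frac12\frac d{dt}\|\p^\alpha b_i\|_{L^2}^2
=(\p_1\p^\alpha v_i|\p^\alpha b_i)+O(EG^2).
\end{equation}
For $w$ we use Lemma \ref{weight} in place of \eqref{eb}. On adding all these
identities, the linear terms on the right cancel, and
\[
\frac12\frac d{dt}\mathcal E+\|\nabla v\|_{L^2}^2
+\sum_{|\alpha|=2}\|\nabla\p^\alpha v\|_{L^2}^2=O(EG^2),
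\]
where
\[
\mathcal E=\|U\|_{L^2}^2+\sum_{|\alpha|=2}\|\p^\alpha U\|_{L^2}^2
+\int(\rho^{-6}-1)w^2\,dx .
\]
By interpolation and the bounds on $\rho$, the energy $\mathcal E$ is comparable
to $E^2$, and the dissipation is comparable to $\|\nabla v\|_{H^2}^2$. Therefore
\begin{equation}\label{en}
\sup_{[0,T]}E^2+\|\nabla v\|_{L^2_T(H^2)}^2\le CA_{1,0}^2+CA_T^3.
\end{equation}

It remains to estimate $\p_1b$. By \eqref{sys},
\[
\frac d{dt}(v|\p_1b)_{H^1}=\|\p_1b\|_{H^1}^2+(\Delta v+N^v|\p_1b)_{H^1}
-(\p_1v|\p_1v+N^b)_{H^1}.
\]
The Cauchy--Schwarz inequality and Lemma \ref{nonlin} then give
\[
\|\p_1b\|_{H^1}^2\le2\frac d{dt}(v|\p_1b)_{H^1}+C\|\nabla v\|_{H^2}^2+CE^2G^2 .
\]
Integrate in time, and use $|(v|\p_1b)_{H^1}|\le CE^2$, \eqref{en} and $A_T\le1$.
\end{proof}

\section{A priori estimates for $A_{2,T}$}\label{S3}

We first prove two bounds for Gaussian integrals, one for the data and one for
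the nonlinearity.

\begin{lem}\label{hilbert}
For every $f\in L^2(\R^2)$,
$\|e^{-t|\xi|^2}f\|_{L^2(0,\infty;L^1_\xi)}\le\pi\|f\|_{L^2}$.
\end{lem}

\begin{proof}
Use
$2|f(\xi)f(\eta)|\le\frac{|\xi|}{|\eta|}|f(\xi)|^2+\frac{|\eta|}{|\xi|}|f(\eta)|^2$
and symmetry. The square of the left side is
\[
\iint\frac{|f(\xi)f(\eta)|}{|\xi|^2+|\eta|^2}\,d\xi\,d\eta
\le\int|f(\xi)|^2\int\frac{|\xi|\,d\eta}{|\eta|(|\xi|^2+|\eta|^2)}\,d\xi
=\pi^2\|f\|_{L^2}^2.\qedhere
\]
\end{proof}

\begin{lem}\label{gauss}
For every $\tau>0$,
$\displaystyle\int e^{-\tau|\xi|^2/2}|\widehat N|\,d\xi
\le C\tau^{-3/4}E^{1/2}G^{3/2}$.
\end{lem}

\begin{proof}
Let $a=|\widehat U|$ and $g=|\widehat{v_2}|+|\widehat{b_2}|$. Writing
$y\cdot\nabla z=\p_1(y_1z)+\p_2(y_2z)$ for $y,z\in\{v,b\}$, we see that
\[
|\widehat N|\le C\,a*(|\xi_1|a)+C|\xi_2|\,(a*g).
\]
Let $\|\cdot\|_{q,r}$ be the norm obtained by taking first the $L^r$ norm in
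$\xi_2$ and then the $L^q$ norm in $\xi_1$. Splitting the $\xi_1$ integral at
$|\xi_1|=\lambda$ gives
$\|a\|_{1,2}\le C\lambda^{1/2}\|a\|_{L^2}+C\lambda^{-1/2}\|\xi_1a\|_{L^2}$ for all
$\lambda>0$. Hence $\|a\|_{1,2}\le CE^{1/2}G^{1/2}$. Young's inequality in each
variable now yields
\[
\|a*(|\xi_1|a)\|_{2,\infty}+\|a*g\|_{1,2}
\le\|a\|_{1,2}\big(\|\xi_1a\|_{L^2}+\|g\|_{L^1}\big)\le CE^{1/2}G^{3/2}.
\]
By scaling, the dual norms $\|e^{-\tau|\xi|^2/2}\|_{2,1}$ and
$\|\xi_2e^{-\tau|\xi|^2/2}\|_{\infty,2}$ are both constant multiples of
$\tau^{-3/4}$. H\"older's inequality finishes the proof.
\end{proof}

\begin{lem}\label{A2}
We have $A_{2,T}\le CA_{1,0}+CA_{1,T}+CA_T^2$.
\end{lem}

\begin{proof}
Let $\Omega=\{\xi:|\xi|^2<|\xi_1|\}$. In polar coordinates $(r,\theta)$, its
complement $\Omega^c$ is given by $|\cos\theta|\le r$. For fixed $r$, this is a
set of angles of measure at most $2\pi r$. Thus
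\[
\int_{\Omega^c}\frac{d\xi}{|\xi|^2(1+|\xi|^2)}
\le\int_0^\infty\frac{2\pi\,dr}{1+r^2}<\infty,
\]
and the Cauchy--Schwarz inequality gives
$\|\widehat f\|_{L^1(\Omega^c)}\le C\|\nabla f\|_{H^1}$. Take $f=v$ and $f=b_2$.
As $\|\nabla b_2\|_{H^1}=\|\p_1b\|_{H^1}$, the contribution of $\Omega^c$ to
$A_{2,T}$ is at most $CA_{1,T}$.

For $\xi\in\Omega$, consider the Fourier transform of the linear part of
\eqref{sys},
\[
\dot V=-|\xi|^2V+i\xi_1W,\qquad \dot W=i\xi_1V,\qquad V,W\in\mathbb C^2.
\]
Its solutions satisfy
\begin{align*}
\frac d{dt}(|V|^2+|W|^2)&=-2|\xi|^2|V|^2,\\
\frac d{dt}\operatorname{Im}(V\cdot\overline W)
&=-|\xi|^2\operatorname{Im}(V\cdot\overline W)+\xi_1(|W|^2-|V|^2).
\end{align*}
Consequently the quadratic form
\[
Q=|V|^2+|W|^2-\frac{|\xi|^2}{\xi_1}\operatorname{Im}(V\cdot\overline W)
\]
obeys $\dot Q=-|\xi|^2Q$. Since $\xi\in\Omega$, it lies between $\frac12$ and
$\frac32$ times $|V|^2+|W|^2$. The linear flow therefore has norm at most
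$\sqrt3\,e^{-t|\xi|^2/2}$. By Duhamel's formula and Lemma \ref{gauss},
\[
\|\widehat U(t)\|_{L^1(\Omega)}\le C\|e^{-t|\xi|^2/2}\widehat{U_0}\|_{L^1}
+C\int_0^t(t-s)^{-3/4}(E^{1/2}G^{3/2})(s)\,ds .
\]
Take the norm in $L^2(0,T)$. The first term contributes at most $CA_{1,0}$, by
Lemma \ref{hilbert}. For the second, the Hardy--Littlewood--Sobolev inequality
\cite[Chapter V, Theorem 1]{Stein} states that convolution with $|t|^{-3/4}$ is
bounded from $L^{4/3}(\R)$ to $L^2(\R)$, and
\[
\|E^{1/2}G^{3/2}\|_{L^{4/3}(0,T)}
\le\sup_{[0,T]}E^{1/2}\,\|G\|_{L^2(0,T)}^{3/2}\le A_T^2 .
\]
So the contribution of $\Omega$ to $A_{2,T}$ is at most $CA_{1,0}+CA_T^2$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{S4}

The local theory is standard; see \cite{FMRR} for the case of zero background
field. We include the argument for completeness.

\begin{thm}\label{local}
Let $v_0,b_0\in H^2$ be divergence free. Then \eqref{sys} has a solution in the
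class \eqref{class} for some $T>0$ that depends only on an upper bound for
$\|U_0\|_{H^2}$. On any time interval there is at most one solution in this class.
\end{thm}

\begin{proof}
Let $J_n$ be the Fourier projection onto $|\xi|\le n$. Replacing $N$ and $U_0$ by
$J_nN$ and $J_nU_0$ turns \eqref{sys} into an ordinary differential equation for
divergence free pairs in $J_nL^2$. For its solution we have
$(\p^\alpha N^b|\p^\alpha b)=(R_\alpha|\p^\alpha b)$, so Lemma \ref{nonlin} gives
\[
\frac12\frac d{dt}\|U\|_{H^2}^2+\|\nabla v\|_{H^2}^2=(N|U)_{H^2}
\le CE^2\|\nabla v\|_{H^2}.
\]
Hence the approximations are bounded in $L^\infty_T(H^2)$, with $\nabla v$ bounded
in $L^2_T(H^2)$, for a time $T$ as in the statement.

Let $\delta=(\delta^v,\delta^b)=U-\widetilde U$ be the difference of two solutions
of \eqref{sys}. In the $L^2$ estimate for $\delta$, the nonlinear terms in which
the derivative falls on $\delta$ cancel. The others give
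\begin{align*}
\frac12\frac d{dt}\|\delta\|_{L^2}^2+\|\nabla\delta^v\|_{L^2}^2
&\le C\|\nabla v\|_{L^\infty}\|\delta\|_{L^2}^2
+C\|\nabla b\|_{L^4}\|\delta^v\|_{L^4}\|\delta^b\|_{L^2}\\
&\le\|\nabla\delta^v\|_{L^2}^2+C(1+E^2+\|\nabla v\|_{H^2})\|\delta\|_{L^2}^2 .
\end{align*}
Gronwall's inequality proves uniqueness. The same estimate holds for the
approximations of orders $m\ge n$, with an extra term of size $1/n$, because
$\|(I-J_n)N\|_{L^2}\le Cn^{-1}\|N\|_{H^1}\le Cn^{-1}E^2$. So they converge in
$C([0,T];L^2)$, and by interpolation in $C([0,T];H^1)$. The limit solves
\eqref{sys} and satisfies the same bounds. Finally, $v\in L^2_T(H^3)$ and
$\p_tv\in L^2_T(H^1)$ imply $v\in C([0,T];H^2)$, while \eqref{dab} and
\eqref{char} give $b\in C([0,T];H^2)$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{main}.}
Let $U$ be the solution of \eqref{sys} on its maximal interval $[0,T^*)$. Since
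$\|\widehat f\|_{L^1}\le C\|f\|_{H^2}$, the function $T\mapsto A_T$ is finite and
continuous on $[0,T^*)$, and it equals $A_{1,0}$ at $T=0$. By Lemmas \ref{A1} and
\ref{A2}, there is an absolute constant $C_1\ge1$ such that
\[
A_T\le C_1A_{1,0}+C_1A_T^{3/2}\qquad\text{whenever }A_T\le\varepsilon_0 .
\]
Put $\varepsilon=\min\{\varepsilon_0,(2C_1)^{-2}\}$ and $c_0=\varepsilon/(4C_1)$.
If $A_{1,0}\le c_0$, then $A_T\le\varepsilon$ implies
$A_T\le2C_1A_{1,0}\le\varepsilon/2$. By continuity,
\[
A_T\le2C_1A_{1,0}\qquad\text{for all }T<T^*.
\]
In particular $E$ stays bounded, and Theorem \ref{local} shows that $T^*=\infty$.

Define $\psi$ and $\nabla p$ by \eqref{recover}. Then \eqref{prod} gives
$\nabla p\in C([0,\infty);H^1)$ and $\|\nabla p\|_{H^1}\le C(E+E^2)\le CA_{1,0}$,
which completes the proof of \eqref{bound}. Uniqueness follows from Theorem
\ref{local} and \eqref{recover}.
{\hfill$\square$}

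\end{document}
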